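\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb R}

\title[A short proof of the regularity of Lyapunov exponents]{A short proof of the regularity of Lyapunov exponents for dominated splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37D25, 37D30.}
\keywords{dominated splitting, Lyapunov exponents}

\begin{document}

\begin{abstract}
We study the Lyapunov exponent of a bundle of a dominated splitting, along a family of diffeomorphisms with a common invariant probability. Saghin, Valenzuela-Henr\'iquez and V\'asquez proved that the H\"older exponents of the bundle and of its invariant complement add up to give a regularity of the Lyapunov exponent in the parameter. We obtain a short and elementary proof of their theorem, including the formula and the bound for the derivative. The Fourier analysis and the ergodic theory of the original argument are replaced by one identity for second differences and one integration.
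\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lyapunov exponents need not vary continuously with the dynamics, and the results of Bochi \cite{B} and Bochi--Viana \cite{BV} tie their continuity to the presence of a dominated splitting. Under domination one can ask for more. If the base map is fixed and only the cocycle varies, Ruelle \cite{R79} obtained analytic dependence. For the derivative cocycle the base moves too, and the invariant bundles, which are usually only H\"older, have to be compared at different points. Derivatives of the exponents were computed by Shub--Wilkinson \cite{SW}, Ruelle \cite{R03} and Dolgopyat \cite{D} at algebraic systems, where the bundles are smooth.

Saghin, Valenzuela-Henr\'iquez and V\'asquez \cite{SVV} found that smoothness of the bundles is unnecessary: differentiability holds as soon as two H\"older exponents have sum greater than one. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem A]{SVV}.

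\subsection{The setting}

Let $M$ be a compact Riemannian manifold without boundary. A continuous splitting $TM=E^1\oplus E^2\oplus E^3$, invariant under a diffeomorphism $f$, is \emph{dominated} if
\begin{equation}\label{eq:dom}
\sup_{p\in M}\|Df|_{E^i(p)}\|\cdot\|Df^{-1}|_{E^{i+1}(f(p))}\|<1,\qquad i=1,2.
\end{equation}
One of $E^1$, $E^3$ may be trivial, and then every term involving it is to be omitted. We use the standard fact that a diffeomorphism $C^1$ close to $f$ has a dominated splitting with the same dimensions, which converges uniformly to that of $f$ as the $C^1$ distance goes to zero \cite[Appendix B.1]{BDV}. This is already needed to state the theorem, and it is the only result from dynamics that we quote.

\medskip
{\bf Hypothesis (H)}: {\it
\begin{enumerate}
\item The map $(t,p)\mapsto f_t(p)$ is $C^r$ for $t$ near $0$, and each $f_t$ is a diffeomorphism of $M$.
\item The map $f=f_0$ has a dominated splitting as above. The bundles $E:=E^2$ and $F:=E^1\oplus E^3$ are nontrivial, and $E$ has an orientation preserved by $Df$.
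\item There is a Borel probability $\mu$ invariant under every $f_t$.
\end{enumerate}}

{\bf Notations}: {\it
\begin{itemize}
\item $k=\dim E$, and $K$ is the support of $\mu$.
\item $E_t$ is the continuation of $E$ for $f_t$, and its integrated Lyapunov exponent is
$$\lambda(t)=\int_M\log\|Df_t^{\wedge k}|_{E_t}\|\,d\mu.$$
\item $h_t=f_t\circ f^{-1}$, $X=\frac{\partial}{\partial t}h_t|_{t=0}$, and $\phi_t$ is the flow of $X$.
\item $V$ is a continuous section of $E^{\wedge k}$, and $\omega$ is a continuous $k$-form which vanishes whenever one of its arguments lies in $F$. They satisfy $\omega(V)=1$. Near $K$, $\omega$ is $C^\alpha$ if $F$ is $C^\alpha$, and $V$ is $C^\beta$ if $E$ is $C^\beta$ (see subsection~\ref{ssec:omegaV}).
\end{itemize}}

\subsection{Regularity of the exponent}

\begin{maintheorem}[Saghin, Valenzuela-Henr\'iquez, V\'asquez]\label{teo:A}
Suppose that {\rm (H)} holds with $r\geq3$. Let $\alpha,\beta\in[0,1)$ be such that, near $K$, the bundle $F$ is $C^\alpha$ and the bundle $E$ is $C^\beta$. Put $\gamma=\alpha+\beta$. As $t\to0$:
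\begin{enumerate}
\item if $\gamma<1$, then $\lambda(t)=\lambda(0)+O(|t|^\gamma)$;
\item if $\gamma=1$, then $\lambda(t)=\lambda(0)+O(|t\log|t||)$;
\item if $\gamma>1$, then $\lambda(t)=\lambda(0)+t\lambda'(0)+O(|t|^\gamma)$, where
\begin{equation}\label{eq:formula}
\lambda'(0)=\left.\frac{d}{dt}\int_M(\phi_t^*\omega)(V)\,d\mu\right|_{t=0}
=\left.\frac{d}{dt}\int_M\omega(\phi_{t*}V)\,d\mu\right|_{t=0}
\end{equation}
and
\begin{equation}\label{eq:bound}
|\lambda'(0)|\leq\frac{4}{\gamma-1}\|X\|_{C^0}\|\omega\|_{C^\alpha}\|V\|_{C^\beta}
+C_M\|X\|_{C^1}\|\omega\|_{C^0}\|V\|_{C^0}.
\end{equation}
\end{enumerate}
\end{maintheorem}

The norms are specified in subsection~\ref{ssec:omegaV}. Other usual choices only multiply the constants by factors depending on $M$. In the arXiv version of \cite{SVV} the remainder in (iii) is printed as $O(t^{\gamma-1})$. We prove the stronger remainder $O(|t|^\gamma)$, which is the one their argument aims at.

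The analytic core of Theorem~\ref{teo:A} is the following statement about correlations. It is the part of \cite[Theorem B]{SVV} that is needed here.

\begin{maintheorem}\label{teo:B}
Let $\phi_t$ be the flow of a $C^1$ vector field $X$ on $M$, preserving a probability $\mu$ with support $K$. Let $a,b:K\to\R^n$ be of class $C^\alpha$ and $C^\beta$ respectively, with $\alpha,\beta\in[0,1)$, and put
$$\gamma=\alpha+\beta,\qquad c(t)=\int_K(a\circ\phi_t)\cdot b\,d\mu.$$
Then $c(t)-c(0)$ is $O(|t|^\gamma)$ if $\gamma<1$, and $O(|t\log|t||)$ if $\gamma=1$. If $\gamma>1$, then $c(t)=c(0)+tc'(0)+O(|t|^\gamma)$, with
$$|c'(0)|\leq\frac4{\gamma-1}\|X\|_{C^0}\|a\|_{C^\alpha}\|b\|_{C^\beta}.$$
\end{maintheorem}

\subsection{The method and its relation to earlier work}

The exponents add for the same reason in both theorems: the error is a product of two small factors. For Theorem~\ref{teo:A} the model is a $2\times2$ matrix $(a_{ij})$, whose eigenvalue $\eta$ near $a_{11}$ satisfies
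$$\eta-a_{11}=\frac{a_{12}a_{21}}{\eta-a_{22}}.$$
In the splitting $E\oplus F$, the off-diagonal blocks of $Df_t$ have sizes $|t|^\alpha$ and $|t|^\beta$, and domination plays the role of the gap between $\eta$ and $a_{22}$. For Theorem~\ref{teo:B}, a second difference of $c$ is the integral of a first difference of $a$ against a first difference of $b$.

The only earlier proof we know is that of \cite{SVV}. We keep its plan of reducing $\lambda$ to a correlation of $\omega$ and $V$ along $\phi_t$, together with its proof that $\phi_t$ preserves $\mu$ and its linearization of the logarithm. The main difference is in Theorem~\ref{teo:B}. In \cite[Section 3]{SVV} it is proved first on the circle, by dyadic estimates on Fourier coefficients. It is then carried over to flows by closing up recurrent orbits and using Birkhoff's theorem, a compactness argument and the ergodic decomposition, with a separate argument for $\gamma=1$. Here all of this is replaced by the two identities \eqref{eq:second} and \eqref{eq:average}, and the three cases come from integrating $t^{\gamma-2}$. The reduction also becomes shorter. One block equation replaces the analysis of invariant multivector fields for $f_t$, and an embedding in Euclidean space removes the charts and partitions of unity.

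The tools themselves are classical. Gaining regularity from a product of two increments is the mechanism behind Young's integral \cite{Y} and the commutator estimate of Constantin--E--Titi \cite{CET}. Recovering first order information from second differences goes back to Marchaud \cite{M} and Zygmund \cite{Z}, and to Hyers \cite{H} and Rassias \cite{Ra} for almost additive functions. Proposition~\ref{prop:graph} is a graph transform estimate in the style of \cite{HPS}. The bound it gives on the distance from $E_t$ to $E$ appears in \cite[Section 2.4]{SVV}, and in \cite{D} for $C^1$ bundles.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the conventions and describes $h_t$ and $E_t$ for small $t$. Theorem~\ref{teo:B} is proved in Section~\ref{sec:corr}, and Theorem~\ref{teo:A} in Section~\ref{sec:proof}.

\section{Conventions and preliminary estimates}\label{sec:prelim}

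Except in Section~\ref{sec:corr}, we work under the assumptions of Theorem~\ref{teo:A}, with $|t|$ small. All the estimates $O(\cdot)$ and $o(\cdot)$ are uniform on $K$. A homeomorphism preserving $\mu$ maps $K$ onto itself, so regularity outside $K$ will never be used.

\subsection{The fields $\omega$ and $V$ as vector valued functions}\label{ssec:omegaV}

To see that $\omega$ and $V$ exist, take the positive unit $k$-vector $V$ of $E$, and the unit $k$-form $\omega$ which annihilates $F$ and is positive on $V$. They are $C^\beta$ and $C^\alpha$ near $K$. Then divide the one with the smaller exponent by $\omega(V)$. Our proof applies to any pair with the properties listed in the Notations.

Fix a smooth embedding $M\subset\R^N$. Tangent $k$-vectors become elements of the Euclidean space $(\R^N)^{\wedge k}$. We identify $\omega$ at $p$ with the tangent $k$-vector $\omega(p)$ for which $\omega(U)=\omega(p)\cdot U$ for all $U\in(T_pM)^{\wedge k}$. In this way $\omega(q)\cdot V(p)$ makes sense also for $q\neq p$.

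Euclidean and Riemannian lengths are comparable on $M$. We use the Riemannian metric for the distance $d$, for $\|X\|_{C^0}$, and for the norms of linear maps between sub-bundles. If $a$ is a function on $K$ with values in a Euclidean space, $\|a\|_{C^0}$ is its supremum norm and $[a]_\alpha$ is the least constant such that $|a(p)-a(q)|\leq[a]_\alpha d(p,q)^\alpha$ on $K$. For $\alpha>0$ we put $\|a\|_{C^\alpha}=\|a\|_{C^0}+[a]_\alpha$.

\subsection{The family $h_t$ and the flow $\phi_t$}

\begin{lema}\label{le:flow}
The flow $\phi_t$ preserves $\mu$, and
\begin{equation}\label{eq:close}
h_t=\phi_t+O(t^2),\qquad h_t^{-1}=\phi_{-t}+O(t^2).
\end{equation}
Moreover, there is a continuous $W:M\to(\R^N)^{\wedge k}$, with $|W|\leq C_M\|X\|_{C^1}|V|$, such that for both $g_t=h_t$ and $g_t=\phi_t$,
\begin{equation}\label{eq:W}
Dg_t(p)^{\wedge k}V(p)=V(p)+tW(p)+O(t^2).
\end{equation}
\end{lema}

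\begin{proof}
For any $C^1$ function $\psi$, differentiating the constant $\int\psi\circ h_t\,d\mu$ at $t=0$ gives $\int X\psi\,d\mu=0$. Applied to $\psi\circ\phi_s$, this says that $\frac d{ds}\int\psi\circ\phi_s\,d\mu=0$. Hence $\phi_s$ preserves $\mu$.

View $X$ as a $C^2$ map from $M$ to $\R^N$. Both $g_t$ and $Dg_t$ are $C^2$ in $t$; for the flow this follows from $\partial_tD\phi_t=DX(\phi_t)D\phi_t$. By Taylor's formula,
$$g_t(p)=p+tX(p)+O(t^2),\qquad Dg_t(p)v=v+tDX(p)v+O(t^2)|v|.$$
The first expansion gives $h_t=\phi_t+O(t^2)$. Composing with $h_t^{-1}$ on the right and with the uniformly Lipschitz map $\phi_{-t}$ on the left gives the rest of \eqref{eq:close}. Writing $V(p)=v_1\wedge\dots\wedge v_k$ with orthogonal $v_i$, the second expansion gives \eqref{eq:W} with $W(p)=\sum_iv_1\wedge\dots\wedge DX(p)v_i\wedge\dots\wedge v_k$.
\end{proof}

\subsection{The bundle $E_t$ as a graph over $E$}

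Let $\pi_1,\pi_2,\pi_3$ be the projections of the \emph{unperturbed} splitting. For $p\in K$, the blocks of $Df_t(p)$ are
$$A_{ij}=\pi_i\circ Df_t|_{E^j(p)}:E^j(p)\to E^i(f_t(p)).$$
At $t=0$ the off-diagonal blocks vanish. By continuity and \eqref{eq:dom}, they are $o(1)$ as $t\to0$, the diagonal blocks have bounded inverses, and for some fixed $\theta<1$,
\begin{equation}\label{eq:theta}
\|A_{11}\|\,\|A_{22}^{-1}\|\leq\theta,\qquad\|A_{22}\|\,\|A_{33}^{-1}\|\leq\theta.
\end{equation}
The H\"older assumptions give more:
\begin{equation}\label{eq:off}
A_{12},\,A_{32}=O(|t|^\beta),\qquad A_{21},\,A_{23}=O(|t|^\alpha).
\end{equation}
Indeed, if $v\in E(p)$ is a unit vector, then $Df_tv$ is within $O(|t|)$ of $Dfv\in E(f(p))$. The points $f(p)$ and $f_t(p)$ lie in $K$, at distance $O(|t|)$. So $Df_tv$ is within $O(|t|^\beta)$ of $E(f_t(p))$, on which $\pi_1$ and $\pi_3$ vanish. The same argument with $F$ and $\pi_2$ gives the second estimate.

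Since $E_t\to E$ uniformly, we can write
$$E_t(p)=\{v+L_1(p)v+L_3(p)v:\ v\in E(p)\},\qquad L_i(p):E(p)\to E^i(p),$$
where $\ell(t):=\max_{i=1,3}\max_{p\in K}\|L_i(p)\|$ tends to zero with $t$. The isomorphism $\pi_2:E_t\to E$ conjugates $Df_t|_{E_t(p)}$ to
$$S=A_{22}+A_{21}L_1(p)+A_{23}L_3(p):E(p)\to E(f_t(p)).$$

\begin{prop}\label{prop:graph}
We have $\ell(t)=O(|t|^\beta)$ and $S=A_{22}+O(|t|^{\alpha+\beta})$.
\end{prop}

\begin{proof}
The invariance of $E_t$ reads
$$L_i(f_t(p))\,S=A_{i2}+A_{i1}L_1(p)+A_{i3}L_3(p),\qquad i=1,3.$$
Collecting the terms that contain an off-diagonal block and using \eqref{eq:off}, we get
$$L_i(f_t(p))A_{22}-A_{ii}L_i(p)=O(|t|^\beta)+o(1)\,\ell(t).$$
Solve this for $L_1(f_t(p))$ when $i=1$, and for $L_3(p)$ when $i=3$. By \eqref{eq:theta}, both have norm at most $(\theta+o(1))\,\ell(t)+O(|t|^\beta)$. Taking the maximum over $K=f_t(K)$ gives
$$\ell(t)\leq(\theta+o(1))\,\ell(t)+O(|t|^\beta),$$
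so $\ell(t)=O(|t|^\beta)$. The estimate on $S$ now follows from \eqref{eq:off}.
\end{proof}

\section{Correlations along a flow (Proof of Theorem~\ref{teo:B})}\label{sec:corr}

\begin{proof}
Let $u(t)=c(t)-c(0)$, a continuous function, and let $H=[a]_\alpha[b]_\beta\|X\|_{C^0}^\gamma$. We may assume that $X\not\equiv0$.

{\bf Step 1: The function $u$ is almost additive.} Since $\mu$ is invariant, we have $c(s+t)=\int(a\circ\phi_s)\cdot(b\circ\phi_{-t})\,d\mu$ for all $s$ and $t$. Therefore
\begin{equation}\label{eq:second}
u(s+t)-u(s)-u(t)=\int_K(a\circ\phi_s-a)\cdot(b\circ\phi_{-t}-b)\,d\mu.
\end{equation}
As $d(\phi_t(p),p)\leq\|X\|_{C^0}|t|$, the absolute value of the right hand side is at most $H|s|^\alpha|t|^\beta$. In particular $u(-t)=-u(t)+O(|t|^\gamma)$, so it suffices to prove the expansions for $t>0$.

{\bf Step 2: Averaging.} For $t>0$ define the $C^1$ function $\sigma(t)=\frac2{t^2}\int_0^tu(s)\,ds$. Then
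\begin{equation}\label{eq:average}
\frac{t^2}2\sigma'(t)=u(t)-t\sigma(t)=\frac1t\int_0^t\big(u(t)-u(s)-u(t-s)\big)\,ds.
\end{equation}
By Step 1 the integrand is bounded by $Ht^\gamma$. Thus
$$u(t)=t\sigma(t)+O(t^\gamma),\qquad|\sigma'(t)|\leq2Ht^{\gamma-2}.$$

{\bf Step 3: Integration.} Integrating $\sigma'$ from $t$ to $1$ gives $\sigma(t)=O(t^{\gamma-1})$ if $\gamma<1$, and $\sigma(t)=O(|\log t|)$ if $\gamma=1$, as $t\to0$. This proves the first two cases.

If $\gamma>1$, then $\sigma'$ is integrable at $0$. So $\sigma$ has a limit $\sigma_0$ there, and
$$|\sigma(t)-\sigma_0|\leq\frac{2H}{\gamma-1}\,t^{\gamma-1}\qquad\text{for all }t>0.$$
Hence $u(t)=t\sigma_0+O(t^\gamma)$ and $c'(0)=\sigma_0$. Finally, $|u|\leq2\|a\|_{C^0}\|b\|_{C^0}$ gives $|\sigma(t)|\leq4\|a\|_{C^0}\|b\|_{C^0}/t$. Choosing $t=1/\|X\|_{C^0}$, we obtain
$$|\sigma_0|\leq\|X\|_{C^0}\Big(4\|a\|_{C^0}\|b\|_{C^0}+\frac{2[a]_\alpha[b]_\beta}{\gamma-1}\Big)\leq\frac4{\gamma-1}\|X\|_{C^0}\|a\|_{C^\alpha}\|b\|_{C^\beta}.\qedhere$$
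\end{proof}

\section{Regularity of the exponent (Proof of Theorem~\ref{teo:A})}\label{sec:proof}

\begin{proof}
We may assume that $\gamma>0$, since $\lambda$ is bounded near $0$. We will use twice that a quantity which is both $O(|t|^{2\alpha})$ and $O(|t|^{2\beta})$ is $O(|t|^\gamma)$. Put
$$J_t=(h_t^*\omega)(V),\qquad c(t)=\int_K(\omega\circ\phi_t)\cdot V\,d\mu,\qquad\kappa=\int_K\omega\cdot W\,d\mu.$$

{\bf Step 1: We have}
\begin{equation}\label{eq:step1}
\lambda(t)-\lambda(0)=\int_K(J_t-1)\,d\mu+O(|t|^\gamma).
\end{equation}
For a linear map $T:E(p)\to E(q)$, define $\det T$ by $T^{\wedge k}V(p)=(\det T)V(q)$. Let $\eta=\det(Df|_E)$, a positive continuous function. Since $S$ is continuously conjugate to $Df_t|_{E_t}$, the functions $\log|\det S|$ and $\log\|Df_t^{\wedge k}|_{E_t}\|$ differ by $\psi\circ f_t-\psi$ for some continuous $\psi$. So
$$\lambda(t)=\int_K\log|\det S|\,d\mu,\qquad\lambda(0)=\int_K\log\eta\,d\mu.$$
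Because $\omega$ annihilates $F$, $\omega(V)=1$ and $f_t=h_t\circ f$,
$$\det A_{22}=\omega(f_t(p))\cdot Df_t(p)^{\wedge k}V(p)=\eta(p)\,J_t(f(p)).$$
Proposition~\ref{prop:graph} then gives $(\det S)/\eta=J_t\circ f+O(|t|^\gamma)$.

By \eqref{eq:W}, $J_t=(\omega\circ h_t)\cdot V+O(|t|)$. Replacing $\omega\circ h_t$ by $\omega$ shows that $J_t=1+O(|t|^\alpha)$. Replacing instead $V$ by $V\circ h_t$ shows that $J_t=1+O(|t|^\beta)$. Hence $(J_t-1)^2=O(|t|^\gamma)$, and $\log(1+x)=x+O(x^2)$ yields
$$\log|\det S|-\log\eta=J_t\circ f-1+O(|t|^\gamma).$$
Integrating against the $f$-invariant measure $\mu$ proves \eqref{eq:step1}.

{\bf Step 2: For both $g_t=h_t$ and $g_t=\phi_t$ we have}
\begin{equation}\label{eq:step2}
\int_K(g_t^*\omega)(V)\,d\mu=c(t)+\kappa t+O(|t|^\gamma).
\end{equation}
By \eqref{eq:W} and $\omega\circ g_t=\omega+O(|t|^\alpha)$,
$$(g_t^*\omega)(V)=(\omega\circ g_t)\cdot V+t\,\omega\cdot W+O(|t|^{1+\alpha}).$$
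Since $1+\alpha\geq\gamma$, this proves \eqref{eq:step2} for $\phi_t$. For $h_t$ there is an additional error, which the invariance of $\mu$ allows us to write in two ways:
$$\int_K(\omega\circ h_t-\omega\circ\phi_t)\cdot V\,d\mu=\int_K\omega\cdot(V\circ h_t^{-1}-V\circ\phi_{-t})\,d\mu.$$
By \eqref{eq:close}, the left side is $O(|t|^{2\alpha})$ and the right side is $O(|t|^{2\beta})$. So the error is $O(|t|^\gamma)$.

{\bf Step 3: Conclusion.} Since $c(0)=1$, the first two steps give
$$\lambda(t)-\lambda(0)=c(t)-c(0)+\kappa t+O(|t|^\gamma).$$
Theorem~\ref{teo:B}, with $a=\omega$ and $b=V$, gives the three expansions.

If $\gamma>1$ we get $\lambda'(0)=c'(0)+\kappa$. By \eqref{eq:step2} for $g_t=\phi_t$, this is the first expression in \eqref{eq:formula}. It equals the second one because $\omega(\phi_{t*}V)=(\phi_t^*\omega)(V)\circ\phi_{-t}$ and $\phi_{-t}$ preserves $\mu$. Finally, \eqref{eq:bound} is the sum of the bound on $c'(0)$ in Theorem~\ref{teo:B} and the bound $|\kappa|\leq C_M\|X\|_{C^1}\|\omega\|_{C^0}\|V\|_{C^0}$ from Lemma~\ref{le:flow}.
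\end{proof}

\begin{rem}
The assumption $r\geq3$ was used only for the remainder in \eqref{eq:W}. For $r=2$ that remainder is $o(t)$. Then (i), (ii), \eqref{eq:formula} and \eqref{eq:bound} still hold, and so does the expansion in (iii) with remainder $o(t)$. This is the version applied to the metric entropy in \cite[Section 4]{SVV}.
\end{rem}

\end{document}
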